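\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{paralist}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}

\title{A short proof that forest-fire models on regular rooted trees converge to self-destructive percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider the forest-fire model on the first $n$ generations of the $r$-regular rooted tree, with growth rate $1$ and lightning rate $m^{-n+o(n)}$, where $1<m<r$. Let $\tau$ be the time at which percolation clusters reach mean offspring $m$. R.~Graf showed that, as $n\to\infty$, the model follows pure growth until time $\tau$ and then loses its infinite clusters.

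We give a short proof of this theorem. It rests on the fact that only one strike of lightning can be the first to burn a given vertex, and it needs no information about the number, position or extent of earlier fires. The same argument decides, under weaker hypotheses than before, whether the destruction occurs just before or just after $\tau$. A first moment bound gives an explicit period after $\tau$ during which all clusters stay finite, so that we also recover the convergence to self-destructive percolation.
\end{abstract}

\section{Introduction and statement of the main results}

\subsection{Forest-fire models on trees}

In the forest-fire model of B.~Drossel and F.~Schwabl \cite{DS92}, clusters grow slowly and are wiped out by rare strikes of lightning. The model was proposed as a mechanism for self-organized criticality, and a basic question is what remains of the fires when the system becomes large and the lightning rate small. We study this question on trees.

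Fix an integer $r\ge2$, and let $T$ be the tree with root $\emptyset$ in which every vertex has $r$ children. We write $|z|$ for the distance of a vertex $z$ from the root, and set
\[
T_n:=\{z\in T:|z|=n\},\qquad B_n:=\{z\in T:|z|\le n\}.
\]
For a set $V$, the symbol $|V|$ denotes its cardinality, and a \textbf{neighbour} of $V$ is a vertex outside $V$ that is adjacent to a vertex of $V$. A path is \textbf{descending} if each step leads from a vertex to one of its children. Vertices are either vacant (state $0$) or occupied (state $1$). A \textbf{cluster} is a connected component of the occupied vertices; the cluster of a vacant vertex is empty.

\begin{defn}\label{def:ff}
Let $(G_{t,z})_{t\ge0}$, $z\in T$, be independent Poisson processes of rate $1$, the \textbf{growth processes}. For each $n$, let $(I^n_{t,z})_{t\ge0}$, $z\in B_n$, be Poisson processes of rate $\lambda(n)>0$, independent of each other and of the growth processes in $B_n$. When $I^n_{\cdot,z}$ jumps, we say that $z$ is \textbf{struck}.

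The \textbf{forest-fire process} on a set $V\subset B_n$ is the right-continuous process that starts with all vertices of $V$ vacant and obeys two rules:
\begin{compactenum}[(i)]
\item when the growth process of $z\in V$ jumps, $z$ becomes or remains occupied;
\item when $z\in V$ is struck, all vertices in its cluster within $V$ \textbf{burn}, that is, become vacant.
\end{compactenum}
The forest-fire process on $B_n$ is denoted by $\eta^n=(\eta^n_{t,z})_{t\ge0,z\in B_n}$.
\end{defn}

Almost surely no two jumps in $B_n$ are simultaneous, so these processes are obtained by going through the jumps in chronological order.

The behaviour of $\eta^n$ for large $n$ depends on the decay of $\lambda(n)$. We write $a(n)\ll b(n)$ if $a(n)/b(n)\to0$, and $a(n)\approx b(n)$ if $\log a(n)/\log b(n)\to1$. If $\lambda(n)\ll r^{-n}$, then lightning disappears in the limit. At the other extreme, M.~D\"urre \cite{Due06} constructed forest-fire processes with a fixed lightning rate in infinite volume. Rates that are sent to zero after the volume is sent to infinity were studied by J.~van den Berg and R.~Brouwer \cite{BB06}, and a mean-field model with several regimes of the rate was analysed by B.~R\'ath and B.~T\'oth \cite{RT09}.

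Our subject is the regime $\lambda(n)\approx m^{-n}$ with $1<m<r$, which was treated by R.~Graf \cite{Gra17}. The main result of that paper is Theorem~\ref{thm:main} below, and our purpose is to give it a simpler proof. Numbering and comparisons refer to the arXiv version of \cite{Gra17}.

\subsection{The pure growth process}

\begin{defn}
The \textbf{pure growth process} is given by $\sigma_{t,z}:=1_{\{G_{t,z}>0\}}$ for $t\ge0$ and $z\in T$. We write $S_{t,z}$ for the cluster of $z$ in $\sigma_t$, and $O_t$ for the union of the infinite clusters of $\sigma_t$.
\end{defn}

Since $\eta^n$ and $\sigma$ use the same growth processes, $\eta^n_{t,z}\le\sigma_{t,z}$, with equality until $z$ first burns. This is the canonical coupling of \cite{Gra17}. Put
\[
p(t):=1-e^{-t},\qquad m(t):=rp(t),\qquad t_c:=\log\frac r{r-1},\qquad \theta(t):=\PP[\emptyset\in O_t].
\]
The configuration $\sigma_t$ is site percolation with parameter $p(t)$. The descendants of an occupied vertex that are joined to it by occupied paths form a Galton-Watson tree with binomial offspring of mean $m(t)$. For $t>t_c$ we have $m(t)>1$, and so $\theta(t)>0$. Dividing the recursion $\theta=p\,(1-(1-\theta)^r)$ by $p\theta$ then gives
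\begin{equation}\label{eq:theta}
\frac1{p(t)}=\sum_{j=0}^{r-1}(1-\theta(t))^j,\qquad t>t_c.
\end{equation}
We shall use one classical limit theorem, due to H.~Kesten and B.~P.~Stigum \cite{KS66}, in its simplest case:

\begin{quote}
If $(Z_k)$ is a Galton-Watson process with bounded offspring of mean $m>1$, then $Z_k/m^k$ converges a.s., and the limit is a.s.\ positive on the event of survival.
\end{quote}

\subsection{Statement of the main results}

Throughout the paper we fix $\tau\in(t_c,\infty)$ and assume that
\begin{equation}\label{eq:lambda}
\lambda(n)\approx m(\tau)^{-n},\qquad\text{equivalently,}\qquad \lambda(n)^{1/n}\to 1/m(\tau).
\end{equation}

\begin{thm}[{\cite[Theorem 1]{Gra17}}]\label{thm:main}
For every finite set $E\subset T$ and every $\delta>0$, the following two statements hold with probability tending to $1$ as $n\to\infty$:
\begin{compactenum}[(a)]
\item $\eta^n_{t,z}=\sigma_{t,z}$ for all $z\in E$ and all $t\in[0,\tau-\delta]$;
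\item every $z\in O_\tau\cap E$ burns in $\eta^n$ at some time in $(\tau-\delta,\tau+\delta)$.
\end{compactenum}
\end{thm}

The side of $\tau$ on which the fire occurs is governed by $g(n):=\lambda(n)m(\tau)^n$.

\begin{thm}\label{thm:refined}
\begin{compactenum}[(i)]
\item If $g(n)\ll n$, then Theorem~\ref{thm:main} holds with the interval $[0,\tau]$ in (a) and the interval $(\tau,\tau+\delta)$ in (b).
\item If $g(n)\gg n$, then Theorem~\ref{thm:main} holds with the interval $(\tau-\delta,\tau)$ in (b).
\end{compactenum}
\end{thm}

This improves \cite[Theorem 2]{Gra17}, where (i) requires $g(n)\ll n/\log n$ and (ii) requires $g(n)\gg\exp(n^\alpha)$ for some $\alpha\in(0,1)$.

The difficulty in Theorem~\ref{thm:main} is that fires far from the root might keep a cluster too small to be struck. Graf excludes this by measuring the damage. He introduces times $\tau_n\to\tau$, proves a version of the Kesten-Stigum theorem that is uniform in time, and bounds in turn the time since the last strike, the number of strikes, their depth and the depth of the resulting fires. We replace all of this by two short lemmas about one event attached to a path, and we apply the Kesten-Stigum theorem only at fixed times.

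Some ingredients have precedents. The comparison with pure growth that gives (a) is standard; see \cite{BB06,Gra17}. The first burning time of the root is used in \cite[Section 4.2]{BB06} to obtain a positive lower bound for the probability of a fire on the directed binary tree. Singling out a path and treating the branches off it as independent is the idea of the spine method of R.~Lyons, R.~Pemantle and Y.~Peres \cite{LPP95}, and a similar independence underlies D.~Aldous's construction of frozen percolation \cite{Ald00}.

\subsection{Convergence to self-destructive percolation}

\begin{defn}
The \textbf{self-destructive percolation process} $\rho$ is defined by $\rho_t:=\sigma_t$ for $t<\tau$. For $t\ge\tau$, a vertex $z$ is occupied in $\rho_t$ if and only if $S_{\tau,z}$ is finite and non-empty, or $G_{t,z}>G_{\tau,z}$.
\end{defn}

Self-destructive percolation goes back to van den Berg and Brouwer \cite{BB04}; see \cite{AST14} for non-amenable graphs and \cite{KMS15} for planar lattices. On $T$, infinite clusters need a positive time to reappear.

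\begin{prop}\label{prop:eps}
Let $q:=p(\tau)(1-\theta(\tau))^{r-1}$. Then $\epsilon_0:=t_c+\log(1-q)$ is positive, and for every $\epsilon\in(0,\epsilon_0)$ all clusters of $\rho_{\tau+\epsilon}$ are a.s.\ finite.
\end{prop}

The existence of some such $\epsilon$ is \cite[Proposition 1]{Gra17}, proved there by contradiction. For $r=2$ our condition reads $p(\tau)e^{-\epsilon}>1/2$, which is that of \cite[Theorem 5.1]{BB04} apart from the case of equality.

\begin{cor}[{\cite[Corollary 1]{Gra17}}]\label{cor:sdp}
Let $\epsilon>0$ be such that all clusters of $\rho_{\tau+\epsilon}$ are a.s.\ finite. Then for every finite set $E\subset T$ and every $\delta\in(0,\epsilon)$,
\[
\lim_{n\to\infty}\PP\bigl[\eta^n_{t,z}=\rho_{t,z}\text{ for all }z\in E\text{ and }t\in[0,\tau-\delta]\cup[\tau+\delta,\tau+\epsilon]\bigr]=1.
\]
\end{cor}

\begin{proof}[Proof, assuming Theorem~\ref{thm:main}]
We follow the localization argument of \cite{Gra17}. It suffices to treat $E=\{x\}$ and the second time interval. Let $R$ be the cluster of $x$ in $\rho_{\tau+\epsilon}$, and let the a.s.\ finite set $A$ consist of $x$, $R$ and the neighbours of $R$. The vertices of $A\setminus R$ are vacant in $\rho_{\tau+\epsilon}$.

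Given $\kappa>0$, choose first $k$ and then $h\in(0,\min\{\delta,\tau\})$ such that, with probability at least $1-\kappa$, we have $A\subset B_k$ and no growth process in $B_k$ jumps during $[\tau-h,\tau+h]$. With probability tending to $1$, every vertex of $O_\tau\cap B_k$ burns during $(\tau-h,\tau+h)$ and no vertex of $B_k$ is struck during $[0,\tau+\epsilon]$. Suppose that all this occurs, and let $z\in A$.

If $S_{\tau,z}$ is empty or infinite, then $z$ is vacant at time $\tau+h$ in both $\eta^n$ and $\rho$. Otherwise $S_{\tau,z}\subset R$, so this cluster and its neighbours lie in $B_k$. Then $S_{\tau+h,z}=S_{\tau,z}$, this set is not struck, and $z$ is occupied at time $\tau+h$ in both processes. Thus $\eta^n$ and $\rho$ agree on $A$ at time $\tau+h$.

During $[\tau+h,\tau+\epsilon]$ there is no growth in $A\setminus R$, so these vertices stay vacant, and $R$ is not struck. Hence no vertex of $A$ burns, and the two processes continue to agree on $A$. As $\kappa$ was arbitrary, the claim follows.
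\end{proof}

Theorem~\ref{thm:main}, Theorem~\ref{thm:refined} and Proposition~\ref{prop:eps} are proved in Sections~\ref{sec:main}, \ref{sec:refined} and \ref{sec:eps}, respectively.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By a union bound we may take $E=\{x\}$. Let $n\ge|x|$, abbreviate $\lambda:=\lambda(n)$, and let $\beta$ be the first time at which $x$ burns in $\eta^n$. For $z\in T$, let $\gamma_z$ be the vertex set of the path from $x$ to $z$, endpoints included. Then
\begin{equation}\label{eq:path}
\PP[z\in S_{s,x}]=p(s)^{|\gamma_z|},\qquad |z|-|x|\le|\gamma_z|\le|z|+|x|+1.
\end{equation}
We use repeatedly that $p(s)>1/r$ for $s>t_c$.

\subsection{Three facts about the pure growth process}

\begin{lem}\label{lem:growth}
Let $s>t_c$.
\begin{compactenum}[(i)]
\item $\EE|S_{s,x}\cap B_n|\le C(s)\,m(s)^n$, where $C(s):=r^{|x|+1}/(m(s)-1)$.
\item Almost surely on $\{x\in O_s\}$, we have $\liminf_n|S_{s,x}\cap T_n|/m(s)^n>0$.
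\item $\PP[x\in O_s]$ is continuous in $s$.
\end{compactenum}
\end{lem}

\begin{proof}
(i) By \eqref{eq:path}, the expectation is at most $\sum_{k=0}^nr^kp(s)^{k-|x|}\le r^{|x|}\sum_{k=0}^nm(s)^k$.

(ii) A non-empty $S_{s,x}$ is the Galton-Watson tree of its vertex closest to the root. This vertex is one of the finitely many vertices of $\gamma_\emptyset$. Apply the Kesten-Stigum theorem to each of them.

(iii) The right side of \eqref{eq:theta} is continuous and strictly decreasing in $\theta\in[0,1]$, so $\theta(s)$ is continuous. The event $\{x\in O_s\}$ is determined by which vertices of $B_{|x|}$ are occupied and which vertices of $T_{|x|+1}$ start an infinite occupied descending path. Its probability is therefore a polynomial in $p(s)$ and $\theta(s)$.
\end{proof}

For $s\in(t_c,\tau)$, let $L_s$ be the event that some vertex of $S_{s,x}\cap B_n$ is struck during $[0,s]$. Every fire up to time $s$ stays inside a cluster of $\sigma_s$. So unless $L_s$ occurs, no vertex of $S_{s,x}\cap B_n$ burns during $[0,s]$. By Lemma~\ref{lem:growth}(i) and \eqref{eq:lambda},
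\begin{equation}\label{eq:early}
\PP[\beta\le s]\le\PP[L_s]\le s\lambda\,C(s)\,m(s)^n\longrightarrow0 .
\end{equation}

\subsection{The core of the proof: sheltered vertices}

\begin{defn}
A vertex $z\in T_n$ is \textbf{$t$-sheltered} if, in the forest-fire process on $B_n\setminus\gamma_z$, no neighbour of $\gamma_z$ burns during $[0,t]$. The expected proportion of such vertices is
\[
\pi_n(t):=r^{-n}\sum_{z\in T_n}\PP[z\text{ is $t$-sheltered}].
\]
\end{defn}

Whether $z$ is $t$-sheltered is independent of the Poisson processes on $\gamma_z$. The link with $\eta^n$ is the following observation.
\begin{equation}\tag{$*$}\label{eq:agree}
\parbox{0.85\textwidth}{\emph{Strictly before a vertex of $\gamma_z$ first burns in $\eta^n$, the forest-fire process on $B_n\setminus\gamma_z$ coincides with the restriction of $\eta^n$ to $B_n\setminus\gamma_z$.}}
\end{equation}
This follows by induction over the jumps: as long as the two processes coincide, a cluster of $\eta^n$ that misses $\gamma_z$ is also a cluster of the other process.

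We show that few vertices are sheltered beyond time $\tau$, and then that many would be if $x\in O_\tau$ did not burn.

\begin{lem}\label{lem:few}
For $t_c<u<t$ we have
\[
\pi_n(t)\le\frac{r^{|x|+1}\,e^{\lambda t(2n+1)}}{\lambda\,(t-u)\,m(u)^n}.
\]
\end{lem}

\begin{proof}
For $z\in T_n$, let $A_z$ be the event that
\begin{compactitem}
\item $z$ is $t$-sheltered;
\item all vertices of $\gamma_z$ are occupied in $\sigma_u$;
\item $\gamma_z$ is struck exactly once during $[0,t]$, namely at $z$ and after time $u$.
\end{compactitem}
These conditions involve disjoint families of Poisson processes. Hence, using \eqref{eq:path},
\begin{align*}
\PP[A_z]&=\PP[z\text{ is $t$-sheltered}]\cdot p(u)^{|\gamma_z|}\cdot\lambda(t-u)\,e^{-\lambda t|\gamma_z|}\\
&\ge\PP[z\text{ is $t$-sheltered}]\cdot r^{-n-|x|-1}m(u)^n\cdot\lambda(t-u)\,e^{-\lambda t(2n+1)}.
\end{align*}
It therefore suffices to show that $\sum_{z\in T_n}\PP[A_z]\le1$.

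On $A_z$, no vertex of $\gamma_z$ burns in $\eta^n$ before $z$ is struck. Indeed, the first fire to do so would start outside $\gamma_z$ and reach a neighbour of $\gamma_z$ along an occupied path in $B_n\setminus\gamma_z$. By \eqref{eq:agree}, that neighbour would also burn in the process on $B_n\setminus\gamma_z$, although $z$ is $t$-sheltered.

Thus $\gamma_z$ is fully occupied when $z$ is struck, and \emph{this strike is the first one to burn $x$}. Only one vertex is struck at time $\beta$, so the events $A_z$ are disjoint.
\end{proof}

\begin{lem}\label{lem:many}
If $t\ge\tau$ and $\pi_n(t)\to0$, then $\PP[x\in O_\tau,\ \beta>t]\to0$.
\end{lem}

\begin{proof}
Fix $s\in(t_c,\tau)$ and put $S:=S_{s,x}\cap B_n$. Let $N_n$ be the number of $t$-sheltered vertices in $S\cap T_n$. The event $\{z\in S\}$ depends only on the growth processes on $\gamma_z$, so
\[
\EE[N_n]=\sum_{z\in T_n}p(s)^{|\gamma_z|}\,\PP[z\text{ is $t$-sheltered}]\le r^{|x|}\,m(s)^n\,\pi_n(t).
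\]
Hence $N_n/m(s)^n\to0$ in probability. Comparing with Lemma~\ref{lem:growth}(ii), we get
\begin{equation}\label{eq:notall}
\PP\bigl[x\in O_s,\ N_n=|S\cap T_n|\bigr]\longrightarrow0.
\end{equation}

Now suppose that $x\in O_s$, that $\beta>t$, and that $L_s$ does not occur. During $[0,s]$ no vertex of $S$ burns, and the neighbours of $S$ are vacant. At time $s$ the connected set $S$ is thus fully occupied in $\eta^n$, so the next fire that burns a vertex in or adjacent to $S$ also burns $x$. Consequently, no vertex in or adjacent to $S$ burns during $[0,t]$. For $z\in S\cap T_n$ we have $\gamma_z\subset S$, and \eqref{eq:agree} shows that $z$ is $t$-sheltered. That is, $N_n=|S\cap T_n|$.

By \eqref{eq:early} and \eqref{eq:notall} it follows that $\PP[x\in O_s,\ \beta>t]\to0$. Therefore
\[
\limsup_{n\to\infty}\PP[x\in O_\tau,\ \beta>t]\le\PP[x\in O_\tau]-\PP[x\in O_s].
\]
Let $s\uparrow\tau$ and use Lemma~\ref{lem:growth}(iii).
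\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decreasing $\delta$ only strengthens the claim, so assume that $\tau-\delta>t_c$. By \eqref{eq:early}, $\PP[\beta\le\tau-\delta]\to0$, which gives (a). Choose $\tau<u<t<\tau+\delta$. By \eqref{eq:lambda} we have $n\lambda\to0$ and $\lambda\,m(u)^n\to\infty$, so Lemma~\ref{lem:few} gives $\pi_n(t)\to0$. By Lemma~\ref{lem:many}, with probability tending to $1$, either $x\notin O_\tau$ or $\tau-\delta<\beta\le t$. This gives (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:refined}}\label{sec:refined}

We keep the notation of Section~\ref{sec:main}.

Part (i): In view of the preceding proof, it is enough to show that $\PP[\beta\le\tau]\to0$. Fix $a\in(t_c,\tau)$; then $\PP[\beta\le a]\to0$ by \eqref{eq:early}. If $x$ burns at time $s$, then a vertex of $S_{s,x}\cap B_n$ is struck at time $s$. We bound the expected number of such strikes by Lemma~\ref{lem:growth}(i). Since $C$ is decreasing and $m'(s)=re^{-s}\ge m(\tau)e^{-\tau}$ for $s\le\tau$,
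\[
\PP[a<\beta\le\tau]\le\lambda\,C(a)\int_a^\tau m(s)^n\,ds\le C(a)\,e^\tau\,\frac{g(n)}{n+1}\longrightarrow0.
\]

Part (ii): Apply Lemma~\ref{lem:few} with $t=\tau$ and $u=\tau-1/n$, for large $n$. Since $m'\le r$ and $m(\tau)>1$, we have $m(u)\ge(1-r/n)\,m(\tau)$. Hence
\[
\lambda\,(t-u)\,m(u)^n\ge\Bigl(1-\frac rn\Bigr)^n\,\frac{g(n)}n\longrightarrow\infty,
\]
and so $\pi_n(\tau)\to0$. Lemma~\ref{lem:many} yields $\PP[x\in O_\tau,\ \beta>\tau]\to0$. Together with \eqref{eq:early} and $\PP[\beta=\tau]=0$, this proves the claim. \qed

\section{Proof of Proposition~\ref{prop:eps}}\label{sec:eps}

By \eqref{eq:theta} we have $1/p(\tau)>r(1-\theta(\tau))^{r-1}$, that is, $q<1/r$. (This is the familiar fact that a supercritical Galton-Watson process conditioned on extinction is subcritical.) Since $e^{-t_c}=1-1/r$, it follows that $\epsilon_0>0$, and that for $\epsilon\in(0,\epsilon_0)$
\[
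b:=1-e^{-\epsilon}(1-q)<1/r.
\]

Consider a descending path $v_0,\dots,v_k$. For $i<k$, the vertex $v_i$ can be occupied in $\rho_{\tau+\epsilon}$ only if one of the following holds:
\begin{compactitem}
\item its growth process jumps during $(\tau,\tau+\epsilon]$;
\item it is occupied in $\sigma_\tau$, and none of its $r-1$ children other than $v_{i+1}$ starts an infinite descending path that is occupied in $\sigma_\tau$.
\end{compactitem}
These two events are independent, with probabilities $1-e^{-\epsilon}$ and $q$, so their union has probability $b$. The union depends only on the growth processes at $v_i$ and in the subtrees of those $r-1$ children, and these vertex sets are disjoint for different $i$. Hence the path is occupied in $\rho_{\tau+\epsilon}$ with probability at most $b^k$.

There are $r^k$ such paths from a given $v_0$, and $(rb)^k\to0$. So a.s.\ no vertex starts an infinite descending path that is occupied in $\rho_{\tau+\epsilon}$. Every infinite cluster would contain such a path. \qed

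\end{document}
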